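\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\F{{\mathbb{F}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Q{{\mathbb{Q}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\ord{{\mathrm{ord}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The exact value of Grekos' function in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the removal of an element from an additive basis of order $h$ of an infinite abelian group $G$ leaves a basis of order at most $2h-1$, with a number of exceptions bounded in terms of $h$. The value $2h-1$ is best possible for every $G$ and every $h$. Thus $S_G(h)=2h-1$, which closes the gap in the bounds $h+1\le S_G(h)\le 2h$ of Lambert, L\^e and Plagne. We also determine the function $X_G$ when $G$ has exponent $2$.
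\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $G$ be an infinite abelian group and $A\subset G$. We write $hA$ for the set of sums of $h$ elements of $A$, repetitions being allowed, with $0A=\{0\}$. We put $m\cdot A=\{ma:a\in A\}$ and $A_a=A\setminus\{a\}$. The notation $A\sim B$ means that $A$ and $B$ differ by finitely many elements.

The set $A$ is a \textit{basis} if $hA\sim G$ for some $h$. The least such $h$ is its \textit{order} $\ord^*_G(A)$, and we put $\ord^*_G(A)=\infty$ when $A$ is not a basis. An element $a$ of a basis $A$ is \textit{regular} if $A_a$ is again a basis.

Erd\H{o}s and Graham \cite{eg} studied, in the semigroup $\N$, how large the order of $A_a$ can be. Their function $X(h)$, the maximum of this order over bases of order at most $h$ and regular elements, grows quadratically. Grekos introduced the variant $S(h)$, in which one may disregard finitely many elements of each basis (see the survey \cite{grekos}). Cassaigne and Plagne \cite{cp} proved that $h+1\le S(h)\le 2h$ for $h\ge2$, and that $S(2)=3$.

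Lambert, L\^e and Plagne \cite{llp} carried these questions over to groups. Following them, we let $X_G(h)$ be the maximum of $\ord_G^*(A_a)$ over all $A$ with $hA\sim G$ and all regular $a\in A$. We let $S_G(h)$ be the least $s$ such that
\[
\{a\in A:\ \ord^*_G(A_a)>s\}
\]
is finite whenever $hA\sim G$. They proved \cite[Theorems 7 and 8]{llp} that for every $G$,
\begin{equation}\label{eq:llp}
h+1\le S_G(h)\le 2h\quad (h\ge2),\qquad S_G(2)=3.
\end{equation}
Bienvenu, Girard and L\^e \cite{bgl} showed that at most $2(h-1)$ elements $a$ satisfy $\ord^*_G(A_a)>2h$. They also recorded that the asymptotic behaviour of $S_G$ was not known for a single group $G$. In $\N$, the related problem of removing an infinite subset while raising the order by at most one has recently been studied by Guillabert and Camelo \cite{gc} and by Yan \cite{yan}.

\subsection{Our work}
Our main result determines $S_G$. The answer does not depend on the group.

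\begin{theorem}\label{th:main}
For every infinite abelian group $G$ and every integer $h\ge1$, we have
\[
S_G(h)=2h-1.
\]
\end{theorem}

The case $h=1$ is trivial and the case $h=2$ is contained in \eqref{eq:llp}. For $h\ge3$, Theorem \ref{th:main} follows from the next two statements. The first one gives the lower bound.

\begin{theorem}\label{th:lower}
Let $G$ be an infinite abelian group and $h\ge3$. There is a set $A\subset G$ such that $hA=G$ and $\ord^*_G(A_a)\ge 2h-1$ for infinitely many $a\in A$. If $|m\cdot G|=|G|$ for all $m\ge1$, then $A$ can be chosen so that this inequality holds for every $a\in A$.
\end{theorem}

The last assertion applies for instance to $\Z^d$, $\Q$, $\R$ and the $p$-adic integers. The upper bound holds in a uniform way.

\begin{theorem}\label{th:upper}
For every $h\ge2$ there is a constant $C(h)$ with the following property. If $G$ is an infinite abelian group and $hA\sim G$, then at most $C(h)$ elements $a\in A$ satisfy $\ord^*_G(A_a)\ge 2h$.
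\end{theorem}

The proof of Theorem \ref{th:upper} uses Ramsey theory in place of invariant means, and it is equally valid in $\N$. The constructions behind Theorem \ref{th:lower} do require a group, and we do not determine the function $S$ of $\N$.

Since a basis has only finitely many elements that are not regular \cite[Theorem 2]{llp}, Theorem \ref{th:main} implies that $X_G(h)\ge 2h-1$ for all $G$ and $h$. Our last result shows that this universal bound cannot be raised by more than one. For groups of exponent $2$, the bounds $2h-2\le X_G(h)\le 2h+1$ were obtained in \cite[Section 5.2]{llp}, where the problem of the exact value was raised.

\begin{theorem}\label{th:x}
If $G$ is an infinite abelian group of exponent $2$, then $X_G(h)=2h$ for every $h\ge2$.
\end{theorem}

Section \ref{sec:prelim} collects the tools needed for the constructions. Theorem \ref{th:lower} is proved in Section \ref{sec:existence}, Theorem \ref{th:upper} in Section \ref{sec:s}, and Theorem \ref{th:x} in Section \ref{sec:x}.

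\section{Preliminaries}\label{sec:prelim}

\subsection{Some observations}
If $nB\sim G$ then $(n+1)B\sim G$. Hence $\ord_G^*(B)>n$ if and only if $G\setminus nB$ is infinite.

The following variant of \cite[Lemma 4]{llp} lifts examples from a quotient.

\begin{lemma}\label{lem:lift}
Let $\varphi:G\to V$ be a surjective homomorphism with infinite kernel. Let $D\subset A\subset V$ satisfy
\begin{equation}\label{eq:robust}
(A\setminus D)+(h-1)A=V.
\end{equation}
Let $B$ consist of $\varphi^{-1}(A\setminus D)$ together with one preimage $\tilde a$ of each $a\in D$. Then $hB=G$. If $a\in D$ and $nA_a\ne V$, then $\ord^*_G(B_{\tilde a})>n$.
\end{lemma}

\begin{proof}
Let $x\in G$. By \eqref{eq:robust} there is $z\in(h-1)B$ with $\varphi(x-z)\in A\setminus D$, so that $x\in hB$. As $\varphi(B_{\tilde a})=A_a$, the set $nB_{\tilde a}$ misses a whole coset of the kernel when $nA_a\neq V$.
\end{proof}

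The next lemma divides the groups into the two classes that we shall treat.

\begin{lemma}\label{lem:dichotomy}
Let $G$ be an infinite abelian group with $|m\cdot G|<|G|$ for some $m\ge1$. Then for some prime $p$, there is a homomorphism with infinite kernel from $G$ onto an $\F_p$-vector space of countably infinite dimension.
\end{lemma}

\begin{proof}
The group $G/m\cdot G$ is infinite. Since $n\cdot G/np\cdot G$ is a quotient of $G/p\cdot G$ for all $n$, the vector space $G/p\cdot G$ is infinite for some prime $p$ dividing $m$. Project it onto a countably infinite set of coordinates whose complement is infinite.
\end{proof}

\subsection{Generic blocks}
We shall represent the elements of $G$ one after another, each time adjoining a few elements that have a prescribed sum and satisfy no other short relation. This is the usual method for building bases with few representations; see Konyagin and Lev \cite{kl} for infinite groups.

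\begin{lemma}\label{lem:generic}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item Suppose that $G$ is infinite and $|m\cdot G|=|G|$ for all $m\ge1$. Let $s\in G$, $M\ge1$, and $R\subset G$ with $|R|<|G|$. There are $u_1,\dots,u_d\in G$ with sum $s$ such that a relation $\sum n_iu_i\in R$ with integers $|n_i|\le M$ forces $n_1=\dots=n_d$.
\item Let $W$ be a subspace of infinite codimension of an $\F_p$-vector space $V$, and let $s\in V$. There are $u_1,\dots,u_d\in V$ with sum $s$ such that a relation $\sum n_iu_i\in W$ forces $n_1\equiv\dots\equiv n_d\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put $u_d=s-u_1-\dots-u_{d-1}$, so that $\sum n_iu_i=\sum_{i<d}(n_i-n_d)u_i+n_ds$. For (ii), take $u_1,\dots,u_{d-1}$ linearly independent modulo $W+\F_ps$.

For (i), choose $u_1,\dots,u_{d-1}$ in turn. When choosing $u_i$, we deal with the tuples for which $i$ is the last index with $n_i\ne n_d$. They impose conditions $mu_i\notin R_m$ for $0<|m|\le 2M$, where $|R_m|<|G|$. Let $L=(2M)!$. Since $|L\cdot G|=|G|$, we can take $u_i$ such that $Lu_i$ lies in none of the sets $(L/m)\cdot R_m$.
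\end{proof}

We call $U=\{u_1,\dots,u_d\}$ a \textit{generic block} with respect to $R$ or $W$.

In Section \ref{sec:existence}, the letters $E,U,Y,Z$ stand for finite multisets, which we write additively. For example, $2E+b$ is obtained from $E$ by doubling all multiplicities and then adding one copy of $b$. We denote by $|Z|$ the size of $Z$ and by $\sigma(Z)$ the sum of its elements, both counted with multiplicity.

\section{Existence of extremal bases}\label{sec:existence}

\subsection{Groups with large dilates}
The construction is modelled on a classical example. Let $A$ be a smooth projective complex curve of genus $h$, embedded in its Jacobian $J$. Then $hA=J$ by Jacobi's inversion theorem. By the Riemann--Roch theorem, if $K$ is a canonical divisor and $a\in A$, then every effective divisor equivalent to $K+a$ contains $a$. These divisors have degree $2h-1$. We reproduce this behaviour by combinatorial means.

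\begin{proposition}\label{prop:large}
Let $h\ge3$ and let $G$ be an infinite abelian group with $|m\cdot G|=|G|$ for all $m\ge1$. There is a set $A\subset G$ such that $hA=G$ and $a\notin(2h-1)A_a$ for all $a\in A$.
\end{proposition}

\begin{proof}
We maintain two properties, concerning multisets $Z,Z'$ of elements of $A$.
\begin{enumerate}
\item[(A1)] If $|Z|=2h-1$ and $\sigma(Z)=b\in A$, then $b\in Z$.
\item[(A2)] If $|Z|=|Z'|=h$, $Z\ne Z'$ and $\sigma(Z)=\sigma(Z')$, then $Z$ and $Z'$ are disjoint and $-\sigma(Z)\in(h-2)A$.
\end{enumerate}
They hold for the empty set and pass to unions of chains. By transfinite induction along an enumeration of $G$ of length $|G|$, it suffices to prove the following: if $A$ satisfies (A1) and (A2), $|A|<|G|$ and $x\notin hA$, then there is a finite set $U$ such that $A'=A\cup U$ satisfies (A1) and (A2) and $x\in hA'$.

We take for $U$ a generic block given by Lemma \ref{lem:generic}(i), where $M=2h$ and $R$ is the set of sums of at most $2h$ elements of $A\cup(-A)$, including $0$. Its size and sum are chosen below. The elements of $U$ are distinct and lie outside $A$.

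Whatever the size and sum, genericity allows two reductions.

In (A1), if $b\in U$, then the multiplicity of $b$ in $Z$ exceeds that of the other elements of $U$ by one, so $b\in Z$. If $b\in A$, then all elements of $U$ have the same multiplicity in $Z$. Thus we need only consider $b\in A$ and $Z=cU+Z_0$, with $c\ge1$ and $Z_0$ in $A$.

In (A2), suppose that $Z$ and $Z'$ have the same non-empty part in $U$. Replacing this part by copies of an element of $A$ contradicts the disjointness in (A2) for $A$. Thus, after exchanging $Z$ and $Z'$ if necessary, we need only consider the case where each element of $U$ occurs exactly $c$ more times in $Z$ than in $Z'$, for some $c\ge1$.

\smallskip
\noindent\textit{Case 1:} $x+(h-1)A$ does not meet $A$. Take $|U|=h$ and $\sigma(U)=x$. In (A1) we must have $c=1$, and then $b\in x+(h-1)A$, which is excluded. In (A2) we must have $Z=U$ and $Z'$ in $A$, and then $x\in hA$, which is also excluded.

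\smallskip
\noindent\textit{Case 2:} $x+\sigma(E)\in A$ for some multiset $E$ in $A$ of size $h-1$. Put $s=-\sigma(E)$. Since $x\in s+A$, we have
\begin{equation}\label{eq:s}
s\notin(h-1)A.
\end{equation}
Take $|U|=h-1$ and $\sigma(U)=s$, so that $x\in hA'$.

We check (A1). Suppose that $b\notin Z_0$. As $h\ge3$, we have $c\le2$. If $c=1$, then $Z_0$ and $E+b$ are distinct multisets of size $h$ with the same sum. By (A2) for $A$ we get $s-b\in(h-2)A$, contrary to \eqref{eq:s}. If $c=2$, then $Z_0$ consists of a single element $b'\ne b$, and $\sigma(2E+b)=b'$. By (A1) for $A$ we get $b'\in E$. Hence $s=b+\sigma(E-b')\in(h-1)A$, again contrary to \eqref{eq:s}.

We check (A2). As $2(h-1)>h$, we have $c=1$ and $Z=U+b$ for some $b\in A'$. If $b\in Z'$, then $Z'-b$ is a multiset in $A$ with sum $s$, contrary to \eqref{eq:s}. So $b\notin Z'$. It follows that $b\in A$, that $Z'$ lies in $A$, and that $Z$ and $Z'$ are disjoint. Now $\sigma(Z'+E)=b$, so $b\in E$ by (A1) for $A$. Therefore $-\sigma(Z)=\sigma(E-b)\in(h-2)A$.
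\end{proof}

\subsection{The torsion case}
In exponent $p$, any $p$ copies of one element can be traded for $p$ copies of another, so that (A2) is no longer available when $p$ is small. We also need \eqref{eq:robust} in order to lift the basis. We prove the following substitute for Proposition \ref{prop:large}.

\begin{proposition}\label{prop:torsion}
Let $h\ge3$, let $p$ be a prime and let $V$ be an $\F_p$-vector space of countably infinite dimension. There are infinite sets $D\subset A\subset V$ satisfying \eqref{eq:robust} and an element $w\in V$ such that $w+a\notin(2h-2)A_a$ for all $a\in D$.
\end{proposition}

\begin{proof}[Proof for $p=2$]
Let $D$ be an infinite linearly independent set whose span has infinite codimension, and start from $A=D\cup\{0\}$. Run through the elements $x$ of $V$. Whenever $x\notin(h-1)A$, adjoin a block of size $h$ and sum $x$ that is generic with respect to the span of $A$. Since $0\notin D$, the final set satisfies \eqref{eq:robust}.

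At no stage is there a non-empty set of at most $2h-1$ non-zero elements of $A$ with sum $0$. Indeed, the first such set would contain the whole of the latest block, and its other elements would show that $x\in(h-1)A$. Hence $w=0$ has the required property.
\end{proof}

From now on $p$ is odd. Fix a subspace $V_0$ of $V$ of infinite dimension and codimension, and an element $w\notin V_0$. Fix also an infinite linearly independent set $D\subset V_0$ whose span has infinite codimension in $V_0$.

The \textit{class} of a multiset $Z$ is $[Z]=(\sigma(Z),|Z|)\in V\times\Z$. Given a set $A\supset D$, we call an element of $V\times \Z$ \textit{effective} if it is the class of a multiset in $A$, possibly empty. Put
\[
\pi=(0,p),\qquad \omega=(w,2h-3).
\]
We have $p[b]=\pi$ for every $b$. Hence $n\pi-[Z]$ is effective whenever $Z$ lies in $A$ and $n\ge|Z|$. We write $Z\equiv Z'$ if the multiplicities in $Z$ and $Z'$ agree modulo $p$.

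Call a set $A$ with $D\subset A\subset V$ \textit{admissible} if it has the following properties, all multisets being taken in $A$.
\begin{enumerate}
\item[(B1)] For $b\in D$, every multiset of class $\omega+[b]$ contains $b$.
\item[(B2)] For $b\in A$, every multiset of class $\omega+[b]-\pi$ contains $b$.
\item[(B3)] If $[Z]=[Z']+k\pi$ with $k\ge0$ and $Z\not\equiv Z'$, and if $i=h+k-|Z|$ is positive, then $\omega-[Z]-i\pi$ is effective.
\item[(B4)] If $p\ge5$, then $w$ is not a linear combination of fewer than $(3h-2)/4$ elements of $A$.
\end{enumerate}
Property (B1) is the one we want, and the others serve to carry it through the induction. The set $D$ is admissible, and so is the union of a chain of admissible sets.

Property (B2) will be used in the following form.

\begin{lemma}\label{lem:single}
Let $A$ be admissible and let $Y,E,E'$ be multisets in $A$. Suppose that $\omega+[Y]=[E']+n\pi$ with $n\ge|Y|$, and that every element common to $Y$ and $E'$ belongs to $E$. Then there is an integer $0\le\rho\le|Y|/2$ such that
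\[
[E]+\rho\pi-[Y]\qquad\text{and}\qquad(|Y|-\rho)\pi-[Y]
\]
are both effective.
\end{lemma}

\begin{proof}
Write $Y=Y_1+Y_2$, where $Y_1$ consists of the elements of multiplicity one. For $b\in Y_1$ we have
\[
\omega+[b]-\pi=[E']+(p-1)[Y-b]+(n-|Y|)\pi .
\]
The last two terms are classes of multisets avoiding $b$. So $b\in E'$ by (B2), and hence $Y_1$ is contained in $E$.

Let $\rho$ be the sum of $\lceil m/p\rceil$ over the multiplicities $m\ge2$ occurring in $Y_2$. Then $\rho\pi-[Y_2]$ is effective, and $\rho\le|Y_2|/2$ because $p\ge3$. Both assertions follow, the second one because $|Y_1|+\rho\le|Y|-\rho$.
\end{proof}

We now show that two kinds of blocks can be adjoined.

\begin{lemma}\label{lem:extension}
Let $A$ be admissible. Let $\delta=(s,d)\in V\times\Z$ be of one of the following kinds.
\begin{enumerate}[(i)]
\item \textup{Long:} $d=h$, and none of the classes $\delta-\pi$ and $\omega+[b]-\delta$, for $b\in A$, is effective.
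\item \textup{Short:} $\delta$ is not effective, and $\delta=\omega-j\pi-[E]$, where $j\ge0$ and $E$ is a multiset in $A$ of size $h-2-j(p-1)$ with all multiplicities at most $p-2$.
\end{enumerate}
If $U$ is a block of class $\delta$ that is generic with respect to the span of $A\cup\{w\}$, then $A\cup U$ is admissible.
\end{lemma}

\begin{proof}
In the short case $d=h-1-j$ and $j\le(h-2)/(p-1)$. In the long case we put $j=-1$, so that the same formula for $d$ holds. In both cases
\begin{equation}\label{eq:d}
d\ge h/2>1,\qquad\text{and}\qquad d\ge(3h-2)/4\ \text{ if }p\ge5.
\end{equation}
A linear combination equal to $w$ that involves one element of $U$ involves all of them. So (B4) is preserved. Below, $Z_0$ and $Z_0'$ denote multisets in $A$.

\smallskip
\noindent\textit{Step 1: \textup{(B1)} and \textup{(B2)} for $b\in A$.}
Let $Z$ be a counterexample. By genericity, the multiplicities in $Z$ of the elements of $U$ are all congruent modulo $p$ to some $0\le c<p$. We may trade $p$ copies of an element of $U$ for $p$ copies of an element of $A_b$, so we may assume that $Z=cU+Z_0$. Since $A$ is admissible, $c\ge1$. In the case of (B2), we add $p$ copies of an element of $A_b$ to $Z_0$. In both cases we obtain
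\[
c\delta+[Z_0]=\omega+[b],\qquad b\notin Z_0,\qquad 1\le c<p.
\]
In particular $cd\le2h-2$. For a long block this gives $c=1$, contrary to the hypothesis. For a short block it gives $c\le2$, by \eqref{eq:d} if $p\ge5$ and trivially if $p=3$.

If $c=1$, then $[Z_0]=[E+b]+j\pi$ and $|Z_0|=h-1+j$. Moreover $Z_0\not\equiv E+b$, because the multiplicity of $b$ in $E+b$ lies between $1$ and $p-1$. By (B3) with $i=1$, the class $\omega-[Z_0]-\pi=\delta-[b]-\pi$ is effective. Hence so is $\delta$, a contradiction.

If $c=2$, then $|Z_0|=2j$ and
\[
\omega+[Z_0]=[2E+b]+2j\pi,\qquad \delta=[E+b]+j\pi-[Z_0].
\]
By the first equation, Lemma \ref{lem:single} applies to $Y=Z_0$, and it gives $\rho\le j$. By the second one $\delta$ is effective, a contradiction.

\smallskip
\noindent\textit{Step 2: \textup{(B2)} for $b\in U$.}
Suppose that $[Z]=\omega+[b]-\pi$ and $b\notin Z$. By genericity, the other elements of $U$ have multiplicity congruent to $-1$ modulo $p$ in $Z$. Hence
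\[
(p-1)(d-1)\le|Z|=2h-2-p.
\]
This is impossible for a long block. For a short block the left-hand side is at least $(p-2)(h-2)$, which rules out $p\ge5$.

So the block is short and $p=3$. After trading as in Step 1, we have $Z=2(U-b)+Z_0$, that is, $2\delta+[Z_0]=\omega$. Then $|Z_0|=2j-1$ and
\[
\omega+[Z_0]=[2E]+2j\pi,\qquad \delta=[E]+j\pi-[Z_0].
\]
Again Lemma \ref{lem:single} shows that $\delta$ is effective, a contradiction.

\smallskip
\noindent\textit{Step 3: \textup{(B3)}.}
We always have $i\le h$, because $|Z|\ge kp$. So if (B3) fails in $A\cup U$, we can choose a counterexample $(Z,Z',k)$ with $i$ maximal. Consider the following operations:
\begin{itemize}
\item delete a common element $b$ from $Z$ and $Z'$;
\item delete $p$ copies of an element from $Z'$ and increase $k$ by one;
\item if $k\ge1$, delete two copies of $b$ from $Z$, add $p-2$ copies of $b$ to $Z'$, and decrease $k$ by one.
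\end{itemize}
Each of them preserves the hypotheses of (B3) and increases $i$ by one. It subtracts from $\omega-[Z]-i\pi$ an effective class, namely $\pi-[b]$, $\pi$ or $\pi-2[b]$, and so produces another counterexample. Hence none of them can be performed. If $k=0$, the same is true with $Z$ and $Z'$ exchanged.

It follows that $Z$ and $Z'$ are disjoint, that all their multiplicities are less than $p$, and that $Z$ has no repeated element if $k\ge1$. They do not both lie in $A$. By genericity, there are $1\le c<p$ and a partition $U=U_1+U_2$ such that
\[
Z=cU_1+Z_0,\qquad Z'=(p-c)U_2+Z_0'.
\]
Note also that $|Z'|=h-i-k(p-1)\le h-1$.

\smallskip
\noindent\textit{Case 1:} $c=1$. We add $[U_2]$ to both sides of $[Z]=[Z']+k\pi$. Since $k+|U_2|=|Z_0|+i-1-j$, we obtain
\begin{equation}\label{eq:c1}
\delta=[Z_0']+(|Z_0|+i-1-j)\pi-[Z_0].
\end{equation}
For a long block, this shows that $\delta-\pi$ is effective in $A$, a contradiction. For a short block, it can be rewritten as
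\[
\omega+[Z_0]=[E+Z_0']+(|Z_0|+i-1)\pi .
\]
Let $\rho$ be given by Lemma \ref{lem:single} with $Y=Z_0$. If $\rho\ge j+1-i$, then $\delta$ is effective in $A$ by \eqref{eq:c1}, which is false. So $\rho\le j-i$. But then
\[
\omega-[Z]-i\pi=[U_2]+[E]+(j-i)\pi-[Z_0]
\]
is effective in $A\cup U$, and $(Z,Z',k)$ is not a counterexample.

\smallskip
\noindent\textit{Case 2:} $c\ge2$ and $k\ge1$. Then $U_1$ is empty and $(p-c)d\le h-1$. By \eqref{eq:d}, we have $c=p-1$ and the block is short. Thus $Z'=U+Z_0'$, with
\[
|Z_0'|=j+1-i-k(p-1)\le j-i-k.
\]
Therefore $\omega-[Z]-i\pi=[E]+(j-i-k)\pi-[Z_0']$ is effective, a contradiction.

\smallskip
\noindent\textit{Case 3:} $c\ge2$ and $k=0$. If $c=p-1$, then exchanging $Z$ and $Z'$ brings us back to Case 1. So $2\le c\le p-2$ and $p\ge5$. From $|Z|=|Z'|\le h-1$ we get
\[
d\le\frac{h-1}{c}+\frac{h-1}{p-c}\le\frac56(h-1),\qquad |Z_0|+|Z_0'|\le2(h-1)-2d=2j.
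\]
In particular the block is short and $j\ge(h-1)/6$. In $V$ we have $c(w-\sigma(E))=\sigma(Z_0')-\sigma(Z_0)$. Hence $w$ is a linear combination of at most
\[
|E|+2j\le h-2-2j\le\frac{2h-5}{3}<\frac{3h-2}{4}
\]
elements of $A$, contrary to (B4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsion} for odd $p$]
We start from $A=D$ and proceed in two rounds.

In the first round, we run through the multisets $Z$ in $D$ of size $h$ with all multiplicities less than $p$. For each of them, we adjoin a block of class $[Z]$ contained in $V_0$ and generic with respect to the span of the current set $A$. Since $A\subset V_0$ and $w\notin V_0$, it is also generic with respect to the span of $A\cup\{w\}$.

We must check that $[Z]$ is long. The classes $\omega+[b]-[Z]$ are not effective, because $w\notin V_0$. Suppose that $[Z']=[Z]-\pi$ with $Z'$ in $A$. As $|Z'|<h$, the multiset $Z'$ misses an element of each earlier block. Going through these blocks in reverse order, we see by genericity that the multiplicities in $Z'$ of their elements are divisible by $p$. Then $Z'\equiv Z$ by the independence of $D$, so $|Z'|\ge|Z|$, which is absurd.

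At the end of this round, $A$ is an admissible subset of $V_0$. Moreover
\begin{equation}\label{eq:hD}
hD\subset(A\setminus D)+(h-1)A,
\end{equation}
since a sum having $p$ equal terms can be rewritten with $p$ copies of an element of $A\setminus D$.

In the second round, we run through the classes $\xi\in V\times\{h\}$ and make each of them effective. Suppose that $\xi$ is not yet effective, so that $\xi-\pi$ is not effective either. If no class $\omega+[b]-\xi$ with $b\in A$ is effective, then $\xi$ is long and we adjoin a generic block of class $\xi$.

Otherwise, consider the pairs $(j,E)$, with $j\ge0$ and $E$ a multiset in $A$ of size $h-2-j(p-1)$, such that $\xi-\delta$ is effective for $\delta=\omega-j\pi-[E]$. There is such a pair with $j=0$. Choose one with $j$ maximal. If $E$ contained $p-1$ copies of some $b$, then deleting them and increasing $j$ by one would replace $\delta$ by $\delta-[b]$, contrary to maximality. Also $\delta$ is not effective, since $\xi$ is not. So $\delta$ is short, and adjoining a generic block of class $\delta$ makes $\xi$ effective.

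At each step the span of $A$ has infinite codimension, so the blocks exist by Lemma \ref{lem:generic}(ii). The final set $A$ is admissible by Lemma \ref{lem:extension}, and $hA=V$. Together with \eqref{eq:hD}, this gives \eqref{eq:robust}. The remaining assertion is (B1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
If $|m\cdot G|=|G|$ for all $m\ge1$, take $A$ from Proposition \ref{prop:large}. For every $a\in A$, the infinite set $a-A_a$ is disjoint from $(2h-2)A_a$, so $\ord^*_G(A_a)\ge2h-1$. Otherwise, combine Lemma \ref{lem:dichotomy}, Proposition \ref{prop:torsion} and Lemma \ref{lem:lift}, with $n=2h-2$.
\end{proof}

\section{The function $S_G$}\label{sec:s}
In this section we prove Theorem \ref{th:upper}, which completes the proof of Theorem \ref{th:main}. Let $h\ge2$ and $hA\sim G$. Call $a\in A$ \textit{bad} if $G\setminus(2h-1)A_a$ is infinite.

The bound $2h$ of \cite{cp,llp} comes from an arithmetic progression of length $h$ in $hA_a$, which is found by averaging. To save one summand, we need such a progression in $(h-1)A_a$. The set $(h-1)A$ may be very sparse, but we shall see that it contains a translate of a large grid as soon as there are many bad elements.

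We say that a finite set $X\subset G$ \textit{fits} if $t+X\subset(h-1)A$ for infinitely many $t\in G$. This property passes to subsets and translates. Part (i) of the next lemma is the argument of Cassaigne and Plagne. The subtraction behind part (ii) is also used in \cite{gc,yan}.

\begin{lemma}\label{lem:reflect}
Let $a$ be bad and let $X\subset(h-1)A_a$ be finite.
\begin{enumerate}[(i)]
\item For each $x\in X$, there is $1\le j\le h-1$ such that $x+ja\notin(h-1+j)A_a$.
\item The set $-X$ fits.
\item If $X+a\subset hA_a$, then $F-X$ fits for every finite $F\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are infinitely many $y\notin(2h-1)A_a$ such that $y-X\subset hA\setminus\{ha\}$. For such a $y$ and for $x\in X$, we have
\[
y-x\in ja+(h-j)A_a
\]
for some $0\le j\le h-1$. Then $x+ja\notin(h-1+j)A_a$, since otherwise $y\in(2h-1)A_a$. In particular $j\ge1$. This proves (i), and also (ii), because $y-a-X\subset(h-1)A$. Under the hypothesis of (iii) we have $j\ge2$. Hence $y-2a-X\subset(h-2)A$, and it remains to add $F$.
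\end{proof}

Suppose that $X$ fits, and represent each element of a suitable translate of $X$ as a sum of $h-1$ elements of $A$. At most $(h-1)|X|$ elements are used. By Lemma \ref{lem:reflect}(ii),
\begin{equation}\label{eq:flip}
\text{if $X$ fits and more than $(h-1)|X|$ elements are bad, then $-X$ fits.}
\end{equation}

By a \textit{box} of type $(k,l)$ and side $N$, we mean a set
\[
P=D_1+\dots+D_k-D_{k+1}-\dots-D_{k+l},
\]
where the $D_i$ are pairwise disjoint sets of $N$ bad elements each.

We use the product Ramsey theorem \cite{grs} in the following form. Given $n$, $c$ and $N$, there is $M$ such that whenever a Cartesian product of $n$ sets of size $M$ is coloured with $c$ colours, it contains a monochromatic product of $n$ sets of size $N$.

\begin{lemma}\label{lem:grow}
Let $k,q,N\ge1$ and $l\ge0$, with $k>(h-2)q$. There is $M=M(h,k,l,N)$ with the following property. Suppose that $Q+P$ fits, where $|Q|\le q$ and $P$ is a box of type $(k,l)$ and side $M$. Then there is a box $P'$ of type $(k,l)$ and side $N$ such that $F-(Q+P')$ fits for every finite $F\subset A$.
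\end{lemma}

\begin{proof}
Let $D_1,\dots,D_{k+l}$ define $P$, and put $D^+=D_1\cup\dots\cup D_k$. Choose $t$ such that $t+Q+P$ is contained in $(h-1)A$ and avoids the finite set $(h-1)D^+$. For $g\in Q$ and $\mathbf d\in D_1\times\dots\times D_{k+l}$, fix a representation of
\[
x(g,\mathbf d)=t+g+d_1+\dots+d_k-d_{k+1}-\dots-d_{k+l}
\]
as a sum of $h-1$ elements of $A$. At most $h-2$ of its terms lie in $D^+$. Let $R(\mathbf d)$ be the set of elements of $D^+$ occurring in the representation of $x(g,\mathbf d)$ for some $g\in Q$. Then
\[
|R(\mathbf d)|\le(h-2)q<k.
\]

Consequently, for each $\mathbf d$ there is $i\le k$ with $d_i\notin R(\mathbf d)$. Colour $\mathbf d$ by such an $i$. By the product Ramsey theorem, we may shrink the sets $D_1,\dots,D_{k+l}$, keeping them as large as we please if $M$ is large, so that the colour is constant. Say that
\begin{equation}\label{eq:clean}
d_1\notin R(\mathbf d)\quad\text{for all }\mathbf d.
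\end{equation}

Now fix $K\subset D_1$ with $|K|=k$, and colour $\mathbf d$ by an element of $K\setminus R(\mathbf d)$. A second application of the theorem gives $a\in K$ and sets $D_1'\subset D_1\setminus K$ and $D_i'\subset D_i$ $(i\ge2)$, all of size $N$, such that $a\notin R(\mathbf d)$ on their product. For $\mathbf d$ in this product and $g\in Q$, we thus have $x(g,\mathbf d)\in(h-1)A_a$. Moreover,
\[
x(g,\mathbf d)+a=d_1+x\bigl(g,(a,d_2,\dots,d_{k+l})\bigr)\in hA_a
\]
by \eqref{eq:clean}, since $d_1\ne a$. Let $P'$ be the box defined by the $D_i'$. We conclude by applying Lemma \ref{lem:reflect}(iii) to $X=t+Q+P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $r=h^2$ and $n=r(h-1)$. We may assume that there is a set $F=\{b,a_1,\dots,a_r\}$ of $r+1$ bad elements. Denote by $H(k,l,m)$ the following assertion: for every $N$, if the number of bad elements is large enough in terms of $h,k,l,m$ and $N$ alone, then $P-mF$ fits for some box $P$ of type $(k,l)$ and side $N$.

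We first prove $H(k,0,0)$ for all $k$. A box $P$ of type $(h-1,0)$ lies in $(h-1)A_a$ for any bad $a$ outside the sets defining it. So $-P$ fits by Lemma \ref{lem:reflect}(ii), and $P$ fits by \eqref{eq:flip}. This is $H(h-1,0,0)$.

Next, $H(h-1,l,0)$ implies $H(h-1,l+1,0)$. Indeed, Lemma \ref{lem:grow} with $Q=\{0\}$ gives a box $P'$ such that $D'-P'$ fits for any set $D'$ of $N$ further bad elements, and then $P'-D'$ fits by \eqref{eq:flip}. Thus $H(h-1,k,0)$ holds for all $k$. A box of type $(h-1,k)$ contains a translate of a box of type $(0,k)$ with the same side. One more application of \eqref{eq:flip} gives $H(k,0,0)$.

Now fix $k=(h-2)(r+1)^n+1$. For $m<n$ we have $|mF|\le(r+1)^n$, so Lemma \ref{lem:grow} applies with $Q=-mF$. Together with \eqref{eq:flip}, it shows that $H(k,0,m)$ implies $H(k,0,m+1)$. Hence $H(k,0,n)$ holds. Taking $N=1$ and using \eqref{eq:flip} once more, we find a constant $C(h)$ such that $nF$ fits if there are more than $C(h)$ bad elements.

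It remains to show that $nF$ cannot fit. Suppose that $t+nF\subset(h-1)A$. For each point $(m_1,\dots,m_r)$ of the grid $\{0,\dots,h-1\}^r$, fix a representation of
\[
t+\sum_{i=1}^r\bigl(m_ia_i+(h-1-m_i)b\bigr)
\]
as a sum of $h-1$ elements of $A$. Call a line of the grid in the $i$-th coordinate direction \textit{spoiled} if $a_i$ occurs in the representation attached to one of its points. Each point spoils at most $h-1$ lines, and the number of lines is $rh^{r-1}>(h-1)h^r$. So some line, say in the $i$-th direction, is not spoiled.

With $a=a_i$, this line provides an element $x$ such that $x+j(a-b)\in(h-1)A_a$ for $0\le j\le h-1$. Adding $jb$, we get $x+ja\in(h-1+j)A_a$ for all these $j$. This contradicts Lemma \ref{lem:reflect}(i).
\end{proof}

The constant $C(h)$ given by this proof is very large. It must be at least $h-1$, since a basis of order $h$ of $\F_2[t]$ can have $h-1$ elements that are not regular \cite[Proposition 2]{llp}. We do not know whether $C(h)=h-1$ is always sufficient.

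\section{The function $X_G$}\label{sec:x}

\begin{proof}[Proof of Theorem \ref{th:x}]
For the lower bound, we use a variant of the example in \cite[Section 5.2]{llp}. Let $e_1,\dots,e_{2h}$ be the standard basis of $V=\F_2^{2h}$ and let $e$ be the sum of these vectors. Put $A=\{0,e_1,\dots,e_{2h},e\}$ and $D=\{e\}$. A vector with at most $h$ non-zero coordinates lies in $hA_e$, and any other vector lies in $e+(h-1)A_e$. So \eqref{eq:robust} holds.

The group $G$ maps onto $V$ with infinite kernel, and Lemma \ref{lem:lift} gives a set $B$ with $hB=G$. The set $B_{\tilde e}$ is the full preimage of $A_e$. Since $(2h-1)A_e\ne V=2hA_e$, it is a basis of order exactly $2h$.

For the upper bound, let $hA\sim G$ and $a\in A$. After a translation, we may assume that $a=0$. Put $B=A_0$ and suppose that $G\setminus 2hB$ is infinite. We shall show that $B$ is not a basis.

As $nB\subset(n+2)B$ for all $n$, we have $(h-1)B\cup hB\sim G$. Every translate of the infinite set $B$ meets this union, so $hB\cup(h+1)B=G$.

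Let $x\in G$ and $b\in B$. Choose $y\notin 2hB$ such that $y+x$ and $y+x+b$ both lie in $(h-1)B\cup hB$. Suppose first that $x$ and $x+b$ both belong to $hB$. Then $y+x\notin hB$, so $y+x\in(h-1)B$, and
\[
y=(y+x)+b+(x+b)\in 2hB,
\]
a contradiction. Thus no two elements of $hB$ differ by $b$.

Suppose next that neither $x$ nor $x+b$ belongs to $hB$. Then both lie in $(h+1)B$, so neither $y+x$ nor $y+x+b$ lies in $(h-1)B$. These two elements therefore belong to $hB$, which we have just seen to be impossible.

We have proved that $hB+b=G\setminus hB$ for every $b\in B$. It follows that for $n\ge h$, the set $nB$ is alternately $hB$ and its complement. Both are infinite, so $B$ is not a basis.
\end{proof}

\end{document}
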